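\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NPoly}{\N\mathsf{Poly}}
\newcommand{\NSF}{\N\mathsf{SF}}
\newcommand{\ZSF}{\Z\mathsf{SF}}
\newcommand{\wFO}{\mathsf{wFO}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
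\newcommand{\sfle}{\leq^{\mathsf{sf}}_{f,k}}

\title{Star-free $\N$-rational Series of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Sch\"utzenberger's theorem on star-free languages to automata with weights in $\N$, assuming neither commutativity nor polynomial growth. A series is computed by an aperiodic $\N$-weighted automaton exactly when it can be built from star-free languages by sums, products, and stars of series whose support is already closed under concatenation. This class contains every integer-valued series computed by an aperiodic $\Q_+$-weighted automaton, and every $\N$-rational series whose minimal representation has no periodic eigenvalue. For polynomial growth, this proves conjectures of Dou\'eneau-Tabot and of Lopez, and shows that one can decide whether a polyregular function with unary output is star-free. For arbitrary growth, we prove that membership in the class is undecidable, and that so is definability in weighted first-order logic over $\N$.
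\end{abstract}

\section{Introduction}

An automaton with weights in $\N$ maps every word to the number of its accepting runs, counted with multiplicities. The functions obtained in this way are the \emph{$\N$-rational series}~\cite{BR}. Asking only whether this number is nonzero gives the regular languages. Among these, the \emph{star-free} languages are the ones accepted by aperiodic automata, and also the ones definable in first-order logic, and they form a decidable class~\cite{Sch65,MP}. This paper asks what remains of that picture when runs are counted. Following Droste and Gastin~\cite{DG19}, we call a weighted automaton \emph{aperiodic} when the nondeterministic automaton obtained by forgetting its weights is aperiodic.

\begin{problem}\label{general:pb}
Input: An $\N$-rational series $f$. Output: Is $f$ computed by an aperiodic $\N$-weighted automaton?
\end{problem}

\begin{example}\label{intro:ex}
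The series $a^n\mapsto 3^n+(-2)^n$ is a positive instance, since it is the trace of the $n$th power of the primitive matrix $\left(\begin{smallmatrix}1&2\\3&0\end{smallmatrix}\right)$. The series $a^n\mapsto n+1+(-1)^n$ is a negative instance (Lemma~\ref{monotone:lem}), although the preimage of every number is star-free.
\end{example}

The case of polynomial growth has received the most attention. The $\N$-rational series of polynomial growth form the class $\NPoly$ of polyregular functions~\cite{Boj18} with a unary output alphabet. The star-free polyregular functions with unary output form a subclass $\NSF$. Up to finite sums and the value on the empty word, the former count the answers to monadic second-order queries, and the latter count the answers to first-order queries.

\begin{problem}\label{poly:pb}
Input: A function $f\in\NPoly$. Output: Is $f$ in $\NSF$?
\end{problem}

Colcombet, Dou\'eneau-Tabot and Lopez~\cite{CDTL} solved the analogous problem over $\Z$: one can decide membership in the class $\ZSF$ of differences of functions of $\NSF$. They left Problem~\ref{poly:pb} open. Dou\'eneau-Tabot conjectured that subtraction does not help to avoid periodicity, that is, $\NPoly\cap\ZSF=\NSF$~\cite[Conjecture~7.61]{Dou}. Lopez~\cite{Lop} proved this for commutative functions and for functions of linear growth. He also conjectured a description of $\NSF$ by well-quasi-orders, and named commutativity and polynomial growth as the two restrictions that remained to be lifted.

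\subsection{Contributions}

We lift both restrictions. Call a star $g^*$ \emph{idle} when the support of $g$ is closed under concatenation. Such a star changes multiplicities, but adds only the empty word to the support. Call a series \emph{star-free} when it is built from star-free languages by sums, Cauchy products and idle stars.

Our main result (Theorem~\ref{main:thm}) is that the star-free series are exactly the series of aperiodic $\N$-weighted automata. They are also the integer-valued series of aperiodic $\Q_+$-weighted automata, and they have an algebraic description by semimodules. The same proof shows that an $\N$-rational series is star-free as soon as its minimal representation has no periodic eigenvalue (Theorem~\ref{spectral:thm}).

A nontrivial idle star forces exponential growth. We therefore obtain $\NPoly\cap\ZSF=\NSF$, with no loss in degree (Theorem~\ref{poly:thm}). Problem~\ref{poly:pb} is decidable, and it is \textsc{PSpace}-complete when $f$ is given by a weighted automaton (Theorem~\ref{pspace:thm}). The conjecture of Lopez follows as well, under the necessary assumption that the function is non-negative (Corollary~\ref{wqo:cor}).

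Decidability does not extend to arbitrary growth. Problem~\ref{general:pb} is undecidable, and so is the definability of an $\N$-rational series in weighted first-order logic (Theorem~\ref{undec:thm}).

\subsection{Related problems}

\paragraph{Aperiodicity for rational series.}
Droste and Gastin proved that their weighted first-order logic $\wFO$ defines exactly the series of automata that are both aperiodic and polynomially ambiguous~\cite[Theorem~1]{DG19}. They also showed that, over $\N$, general aperiodic automata are strictly more expressive. Star-free expressions have been matched with aperiodicity over certain idempotent semirings~\cite{DG08,MR}, where multiplicities play no role. Reutenauer~\cite{Reu} studied an analogue over fields. As observed in~\cite{Lop}, both $\wFO$ over $\Z$ and Reutenauer's class contain series with support $(aa)^*$. For our star-free series, the preimage of every number is a star-free language (Lemma~\ref{trunc:lem}).

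\paragraph{Fatou extensions.}
Fliess proved that an integer-valued $\Q_+$-rational series is $\N$-rational; see~\cite[Chapter~7]{BR}. The classical construction stores remainders modulo a common denominator, which may introduce periodicity. Theorem~\ref{main:thm} shows that this can always be avoided. Its proof uses the lattice points of an invariant cone, as Lind did for a single matrix~\cite{Lind}.

\paragraph{Aperiodicity for transducers.}
First-order definability is decidable for rational string-to-string functions~\cite{RS,FGL}, and Lopez derives the case of linear growth from~\cite{RS}. For higher growth, the proof over $\Z$ in~\cite{CDTL} shows that a canonical residual transducer is counter-free. Over $\N$, the residual transducer of a star-free function can have a counter~\cite[Section~5.3]{Lop}. Our proof does not use a canonical machine.

\subparagraph*{Outline of the paper.}
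Section~\ref{prelim:sec} fixes the notation. Section~\ref{main:sec} characterizes the star-free series. Section~\ref{poly:sec} treats polynomial growth, and Section~\ref{undec:sec} proves the undecidability results.

\section{Preliminaries}\label{prelim:sec}

\subsection{Series and weighted automata}

A \emph{series} over a finite alphabet $\Sigma$ is a map $f\colon\Sigma^*\to\Q$. Its \emph{support} $\supp f$ is the set of words where it is nonzero. We write $\ind{L}$ for the indicator function of a language $L$, and identify a letter $a$ with $\ind{\{a\}}$. The product of series is the Cauchy product $(fg)(w)=\sum_{w=uv}f(u)g(v)$. When $f(\varepsilon)=0$, we put $f^*=\sum_{n\geq0}f^n$. These operations extend to matrices of series. The \emph{residual} of $f$ by a word $u$ is the series $f\cdot u\colon w\mapsto f(uw)$. Thus $(f\cdot u)\cdot v=f\cdot uv$.

For a semiring $\mathbb{S}\subseteq\Q$, an \emph{$\mathbb{S}$-automaton} consists of a row vector $\alpha$, a morphism $\mu$ from $\Sigma^*$ to square matrices, and a column vector $\beta$, all with entries in $\mathbb{S}$. It computes the \emph{$\mathbb{S}$-rational} series $w\mapsto\alpha\mu(w)\beta$. Its transitions are the nonzero entries of the matrices $\mu(a)$. It is \emph{trim} if every state lies on an accepting run. It is \emph{polynomially ambiguous} if the number of accepting runs is bounded by a polynomial in the length of the input. Equality of rational series is decidable~\cite{BR}.

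The residuals of a rational series $f$ span a $\Q$-vector space $V_f$ of finite dimension. The \emph{eigenvalues of $f$} are the complex eigenvalues of the linear maps $g\mapsto g\cdot w$ on $V_f$, for $w\in\Sigma^*$. They are the eigenvalues of the matrices of a minimal $\Q$-automaton for $f$, and they occur among those of every automaton for $f$~\cite[Chapter~2]{BR}. A complex number is \emph{periodic} if it equals $\rho\zeta$, where $\rho>0$ and $\zeta\neq1$ is a root of unity.

\subsection{Aperiodicity}

A finite semigroup is \emph{aperiodic} if it satisfies $s^n=s^{n+1}$ for all large $n$. An \emph{aperiodic morphism} is a morphism into such a semigroup or monoid. A language is star-free if and only if it is recognized by an aperiodic morphism~\cite{Sch65}. Equivalently, it is regular and, for all words $u,v,w$, the membership of $uv^nw$ is eventually independent of $n$.

An automaton with non-negative weights is \emph{aperiodic} if the zero patterns of the matrices $\mu(w)$ form an aperiodic monoid of Boolean matrices. Its support is then star-free. The powers of a Boolean matrix stabilize exactly when every strongly connected component of its graph that contains a cycle has period one. Hence aperiodicity is equivalent to the following condition.
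\begin{itemize}
\item[(A)] If $u^n$ labels a cycle on a state $q$ for some $n\geq1$, then $u^m$ labels a cycle on $q$ for all large $m$.
\end{itemize}

A product $KL$ of languages is \emph{unambiguous} if $\ind{K}\ind{L}=\ind{KL}$. A language $P\subseteq\Sigma^+$ is a \emph{code} if every word of $P^*$ factors in only one way over $P$. A code is \emph{pure} if $u^n\in P^*$ with $n\geq1$ implies $u\in P^*$.

A quasi-order $\leq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence has indices $i<j$ with $x_i\leq x_j$. In a wqo, every sequence has a non-decreasing subsequence, every subset has finitely many minimal elements up to equivalence, and increasing chains of upward closed sets stabilize. Finite products of wqos, such as $\N^r$, are wqos (Dickson's lemma).

\subsection{Polyregular functions}

The class $\NPoly_k$ consists of the finite sums of products $\ind{L_0}\ind{L_1}\cdots\ind{L_k}$ with $L_0,\dots,L_k$ regular. It is the class of $\N$-rational series with $f(w)=O(|w|^k)$~\cite[Theorem~5.22]{Dou}. The class $\NSF_k$ is defined in the same way with star-free languages. We put $\NSF_{-1}=\{0\}$, $\NPoly=\bigcup_k\NPoly_k$ and $\NSF=\bigcup_k\NSF_k$. Finally, $\ZSF$ is the set of differences of two members of $\NSF$. Splitting each $L_i$ into the classes of a morphism gives back the definitions of~\cite{Lop}.

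\section{Star-free $\N$-rational Series}\label{main:sec}

We define the expressions first, and then the algebraic structure that links them to automata.

\begin{definition}
A star $g^*$ is \emph{idle} if $g(\varepsilon)=0$ and $\supp g$ is closed under concatenation. The \emph{star-free series} form the least class that contains $\ind{L}$ for every star-free language $L$ and is closed under sums, products and idle stars.
\end{definition}

For instance, $(\ind{aaa^*})^*$ is star-free. It counts the compositions of $n$ into parts of size at least two, so its values are the Fibonacci numbers.

\begin{definition}
A \emph{stable semimodule} is a set $\Lambda=\N x_1+\dots+\N x_r$ of series $\Sigma^*\to\N$ that is closed under residuals. We write $x\sqsubseteq y$ when $y-x\in\Lambda$. We call $\Lambda$ \emph{aperiodic} if, for all $x\in\Lambda$ and $w\in\Sigma^*$, we have $x\cdot w^n\sqsubseteq x\cdot w^{n+1}$ for all large $n$.
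\end{definition}

The order $\sqsubseteq$ is compatible with sums and residuals. A series is $\N$-rational exactly when it lies in a stable semimodule~\cite[Chapter~1]{BR}. The aperiodicity condition adapts the aperiodic orderings of~\cite[Section~5.3]{Lop}.

\begin{theorem}\label{main:thm}
Let $f\colon\Sigma^*\to\N$. The following are equivalent:
\begin{enumerate}
\item $f$ is a star-free series;
\item $f$ is computed by an aperiodic $\N$-automaton;
\item $f$ is computed by an aperiodic $\Q_+$-automaton;
\item $f$ belongs to an aperiodic stable semimodule.
\end{enumerate}
The conversions between expressions and automata are effective.
\end{theorem}

\begin{theorem}\label{spectral:thm}
Every $\N$-rational series without periodic eigenvalues is star-free.
\end{theorem}

The converse of Theorem~\ref{spectral:thm} fails by Example~\ref{intro:ex}, but it holds under polynomial growth (Theorem~\ref{poly:thm}). The next three subsections prove the implications $1\Rightarrow2$, $3\Rightarrow4$ and $4\Rightarrow1$. The last of these is the main step.

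\subsection{From expressions to automata}

\begin{lemma}\label{closure:lem}
Let $f$ and $g$ be computed by aperiodic $\N$-automata. Then so are $f+g$ and $fg$. So is $f^*$, provided that $f(\varepsilon)=0$ and that $L=\supp f^*$ has the following property: if $u^n\in L$ for some $n\geq1$, then $u^m\in L$ for all large $m$.
\end{lemma}
\begin{proof}
The usual automata for $f+g$ and $fg$ have no cycles other than those of the two given automata, so they satisfy~(A).

Let $(\alpha,\mu,\beta)$ compute $f$. To compute $f^*$, add a state $o$ and make it the only initial and final state, with weight $1$. On a letter $a$, add transitions from $o$ to $q$ with weight $(\alpha\mu(a))_q$, from $q$ to $o$ with weight $(\mu(a)\beta)_q$, and from $o$ to $o$ with weight $f(a)$.

Consider a cycle on a state $q$ labelled $u^n$. If it avoids $o$, we apply~(A) in the original automaton. Otherwise it visits $o$ after a prefix $u^ju_1$, where $u=u_1u_2$. Rotating the cycle gives $(u_2u_1)^n\in L$. Hence $(u_2u_1)^m$ labels a cycle on $o$ for all large $m$. Inserting that cycle gives a cycle on $q$ labelled $u^{n+m}$.
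\end{proof}

\begin{corollary}\label{expr-aut:cor}
Every star-free series is computed by an aperiodic $\N$-automaton. If $P$ is a star-free pure code, then $P^*$ is star-free.
\end{corollary}
\begin{proof}
The first claim is an induction on expressions. The series $\ind{L}$ is computed by the minimal deterministic automaton of $L$. For an idle star $g^*$, the language $L=\supp g\cup\{\varepsilon\}$ is star-free by induction. If it contains $u^n$, it contains all powers of $u^n$, and therefore all large powers of $u$. So Lemma~\ref{closure:lem} applies. For the second claim, which is classical~\cite{Str}, apply the lemma to $\ind{P}$.
\end{proof}

\subsection{From automata to semimodules}

A sequence $s(n)=\xi B^n\gamma$ can be written for large $n$, in a unique way, as a sum $\sum_\lambda p_\lambda(n)\lambda^n$ with distinct nonzero $\lambda$ and nonzero polynomials $p_\lambda$. We call these $\lambda$ the \emph{roots} of $s$. They are eigenvalues of $B$.

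\begin{lemma}\label{monotone:lem}
Let $s(n)=\xi B^n\gamma$ be a sequence of integers, where $\xi$, $B$ and $\gamma$ are non-negative. Assume that the zero pattern of $B^n$ stabilizes, or that $s$ has no periodic root. Then $s$ is eventually non-decreasing.
\end{lemma}
\begin{proof}
Trimming deletes whole strongly connected components, so we may assume that $(\xi,B,\gamma)$ is trim. Let $\rho$ be the spectral radius of $B$. If no state is left or $\rho=0$, then $s$ is eventually zero. Otherwise, every entry of $B^n$ is at most a constant times $s(n+j)$ for some fixed $j$. Hence $\limsup s(n)^{1/n}=\rho$, and $s$ has a root of modulus $\rho$.

By the Perron--Frobenius theorem, the eigenvalues of $B$ of modulus $\rho$ have the form $\rho\zeta$ with $\zeta$ a root of unity, and $\zeta=1$ if all components have period one. Under either assumption, $\rho$ is therefore the only root of modulus $\rho$. So $s(n)=p(n)\rho^n+o(\rho^n)$, where the polynomial $p$ has a positive leading coefficient. If $\rho>1$, then $s(n+1)/s(n)\to\rho$ and we are done. If $\rho\leq1$, then $\liminf(s(n+1)-s(n))\geq0$, which suffices because these differences are integers.
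\end{proof}

\begin{lemma}\label{aut-mod:lem}
Let $f\colon\Sigma^*\to\N$ be computed by a $\Q_+$-automaton. If this automaton is aperiodic, or if $f$ has no periodic eigenvalue, then $f$ belongs to an aperiodic stable semimodule.
\end{lemma}
\begin{proof}
For a state $q$, let $f_q(w)=(\mu(w)\beta)_q$. Let $W$ be the $\Q$-span of the $f_q$, and let $C=\sum_q\Q_+f_q$. The cone $C$ contains $f$ and is closed under residuals. By the Minkowski--Weyl theorem, it is defined inside $W$ by finitely many inequalities $\ell\geq0$ with $\ell\colon W\to\Q$ linear.

Let $G\subseteq V_f\subseteq W$ be the group generated by the residuals of $f$. Its members are integer-valued, and evaluation at finitely many suitable words is injective on $W$. Thus $G$ is free abelian of finite rank. We scale each $\ell$ so that $\ell(G)\subseteq\Z$. By Gordan's lemma, the lattice points of a rational polyhedral cone form a finitely generated monoid. So $\Lambda=C\cap G$ is a stable semimodule containing $f$.

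Let $x=\sum_q\xi_qf_q\in\Lambda$ with $\xi\geq0$, let $w$ be a word, and let $\ell$ be one of the forms. The integers
\[
s(n)=\ell(x\cdot w^n)=\xi\,\mu(w)^n\gamma,\qquad\text{where }\gamma_q=\ell(f_q)\geq0,
\]
form a sequence as in Lemma~\ref{monotone:lem}. Since $x\in V_f$, its roots are eigenvalues of $f$. Under either assumption, $s$ is eventually non-decreasing. As there are finitely many forms, $x\cdot w^{n+1}-x\cdot w^n\in C\cap G$ for all large $n$.
\end{proof}

\subsection{From semimodules to expressions}

We need two tools. The first says that constants can be subtracted from star-free series.

\begin{lemma}\label{trunc:lem}
If $f$ is star-free and $k\in\N$, then the series $w\mapsto\max(f(w)-k,0)$ and the language $\{w\mid f(w)>k\}$ are star-free.
\end{lemma}
\begin{proof}
Star-free series have star-free supports by Corollary~\ref{expr-aut:cor}. It thus suffices to prove that $f'=f-\ind{\supp f}$ is star-free, and to iterate. We use induction on expressions. For an indicator function, $f'=0$. With $K=\supp f$ and $L=\supp g$, and for $f^*$ idle, we have
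\begin{gather*}
(f+g)'=f'+g'+\ind{K\cap L},\qquad (f^*)'=f'+fff^*,\\
(fg)'=f'g+\ind{K}g'+(\ind{K}\ind{L}-\ind{KL}).
\end{gather*}
The last bracket counts the factorizations of a word in $KL$ other than the leftmost one. Let $\eta$ be an aperiodic morphism recognizing $L$. For $m\in\eta(L)$, put $K_m=K\cap K\{y\in\Sigma^+\mid\eta(y)m\in\eta(L)\}$. These languages are star-free, and the bracket equals $\sum_{m\in\eta(L)}\ind{K_m}\ind{\eta^{-1}(m)}$.
\end{proof}

The second tool is a form of Simon's factorization forest theorem~\cite{Sim} for aperiodic semigroups, close to the first-order version in~\cite{BDK}. We prove it in Appendix~\ref{app:sec}.

\begin{lemma}\label{forest:lem}
Let $\eta\colon\Sigma^+\to S$ be an aperiodic morphism. Every language $\eta^{-1}(s)$ can be obtained from $\emptyset$ and the letters by finitely many disjoint unions, unambiguous products, and operations $P\mapsto P^+$ where $P$ is a pure code on which $\eta$ is constant.
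\end{lemma}

For the rest of this subsection, fix an aperiodic stable semimodule $\Lambda$ with generators $x_1,\dots,x_r$. For words $u$ and $v$, write $u\preceq v$ when $x\cdot u\sqsubseteq x\cdot v$ for all $x\in\Lambda$. It is enough to check this on the generators.

\begin{lemma}\label{upward:lem}
The relation $\preceq$ is a wqo, compatible with concatenation on both sides. Its upward closed languages are star-free.
\end{lemma}
\begin{proof}
Compatibility holds because $\Lambda$ is closed under residuals. The order $(\Lambda,\sqsubseteq)$ is a monotone image of $\N^r$. Hence $\sqsubseteq$ and $\preceq$ are wqos by Dickson's lemma.

Let $L$ be upward closed. It is regular by the argument of~\cite{EHR}: the quotients $u^{-1}L$ are upward closed and increase with $u$, so infinitely many distinct quotients would yield a strictly increasing chain of upward closed sets. Moreover, $v^n\preceq v^{n+1}$ for all large $n$. So the membership of $uv^nw$ in $L$ is eventually monotone in $n$, hence eventually constant.
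\end{proof}

A map $\varphi\colon L\to\Lambda$ is \emph{expressible} if there are star-free series $g_1,\dots,g_r$ with supports in $L$ such that $\varphi(w)=\sum_jg_j(w)x_j$ for all $w\in L$. Coordinates in $\Lambda$ need not be unique, and the next lemma lets us change them.

\begin{lemma}\label{subtract:lem}
Let $L$ be star-free, let $\varphi\colon L\to\Lambda$ be expressible, and let $y\in\Lambda$ satisfy $y\sqsubseteq\varphi(w)$ for all $w\in L$. Then $w\mapsto\varphi(w)-y$ is expressible.
\end{lemma}
\begin{proof}
The set $U=\{\vec n\in\N^r\mid y\sqsubseteq\sum_jn_jx_j\}$ is upward closed. Let $k$ bound the coordinates of its minimal elements. For $\vec n\in\{0,\dots,k\}^r$, let $L_{\vec n}$ be the set of $w\in L$ such that $\min(g_j(w),k)=n_j$ for all $j$. It is star-free by Lemma~\ref{trunc:lem}. If it is nonempty, then $\vec n\in U$, so $\sum_jn_jx_j-y=\sum_jc_{\vec n,j}x_j$ for some $c_{\vec n,j}\in\N$. The star-free series $\max(g_j-k,0)+\sum_{\vec n}c_{\vec n,j}\ind{L_{\vec n}}$ express $\varphi-y$.
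\end{proof}

We also need to know that an element which doubles under a word eventually gains a copy of itself at every step.

\begin{lemma}\label{growing:lem}
Let $x\in\Lambda$ and $t\in\Sigma^*$ satisfy $x\cdot t^n\sqsupseteq2x$ for some $n\geq1$. Then $x\cdot t^{m+1}\sqsupseteq x\cdot t^m+x$ for all large $m$.
\end{lemma}
\begin{proof}
Put $d_m=x\cdot t^{m+1}-x\cdot t^m$, so that $d_{m+1}=d_m\cdot t$. Apply aperiodicity to $x$, then to some $d_m\in\Lambda$, and then to $x\cdot t^n-2x$. This gives a multiple $m_0$ of $n$ such that, for all $m\geq m_0$,
\[
d_m\in\Lambda,\qquad d_{m+1}\sqsupseteq d_m,\qquad d_{m+n}\sqsupseteq2d_m.
\]
For $m\geq m_0+n+n^2$, we obtain
\[
d_m\sqsupseteq2^nd_{m_0+n}\sqsupseteq d_{m_0}+\dots+d_{m_0+n-1}
=(x\cdot t^n-x)\cdot t^{m_0}\sqsupseteq x\cdot t^{m_0}\sqsupseteq x.\qedhere
\]
\end{proof}

Call a language $L$ \emph{good} if it is star-free and each map $w\mapsto x_i\cdot w$ is expressible on $L$. Writing $\vx$ for the column of generators, this means that there is a matrix $M_L$ of star-free series, with supports in $L$, such that
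\[
\vx\cdot w=M_L(w)\,\vx\qquad\text{for all }w\in L.
\]
The languages $\emptyset$, $\{\varepsilon\}$ and $\{a\}$ are good. Disjoint unions and unambiguous products of good languages are good, with matrices $M_K+M_L$ and $M_KM_L$. Iteration is harder, because the stars in $(M_P)^*$ need not be idle.

By Lemma~\ref{upward:lem}, we can fix an aperiodic morphism $\theta$ that recognizes all the languages
\begin{equation}\label{theta:eq}
\{w\mid x_i\cdot w\sqsupseteq x_i\}\quad\text{and}\quad\{w\mid x_i\cdot w\sqsupseteq2x_i\},\qquad1\leq i\leq r.
\end{equation}
The next proof compares a long product of blocks with a fixed power of a word $t$ that lies below all of them. Each further block leaves a remainder in $\Lambda$. We choose the coordinates of these remainders so that a generator which can reappear among its own remainders does so after every block.

\begin{lemma}\label{iteration:lem}
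Let $P$ be a good pure code. Assume that some word $t$ satisfies $t\preceq z$ and $\theta(t)=\theta(z)$ for all $z\in P$. Then $P^*$ and $P^+$ are good.
\end{lemma}
\begin{proof}
The language $P^*$ is star-free by Corollary~\ref{expr-aut:cor}, and so is $P^{\geq n}=P^nP^*$ for every $n$. Call an index $i$ \emph{growing} if $x_i\cdot t^n\sqsupseteq2x_i$ for some $n\geq1$. Put $e_i=1$ if $i$ is growing, and $e_i=0$ otherwise. By aperiodicity and Lemma~\ref{growing:lem}, there is $N\geq1$ such that
\[
\theta(t^N)=\theta(t^{N+1})\qquad\text{and}\qquad x_i\cdot t^{N+1}\sqsupseteq x_i\cdot t^N+e_ix_i\quad\text{for all }i.
\]

\emph{The remainders.} The language $P^N$ is good, and $t^N\preceq w$ for all $w\in P^N$. Lemma~\ref{subtract:lem} gives a matrix $D$ of star-free series, with supports in $P^N$, such that
\begin{equation}\label{D:eq}
\vx\cdot w=\vx\cdot t^N+D(w)\,\vx\qquad(w\in P^N).
\end{equation}
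Choose a matrix $T$ over $\N$ with $\vx\cdot t^N=T\vx$. The maps $z\mapsto x_i\cdot t^Nz$ are expressed on $P$ by the rows of $TM_P$. They satisfy $x_i\cdot t^Nz\sqsupseteq x_i\cdot t^{N+1}\sqsupseteq x_i\cdot t^N+e_ix_i$. Subtract this last element using Lemma~\ref{subtract:lem}, and then add $e_i\ind{P}$ to the $i$th coordinate. We get a matrix $E$ of star-free series, with supports in $P$, such that
\begin{equation}\label{E:eq}
\vx\cdot t^Nz=\vx\cdot t^N+E(z)\,\vx\quad\text{and}\quad E_{ii}(z)\geq e_i\qquad(z\in P).
\end{equation}

Put $H=D+\ind{P^{\geq N}}E$. Since $P$ is a code, $H(z_1\cdots z_k)$ equals $D(z_1\cdots z_N)$ for $k=N$, and equals $E(z_k)$ for $k>N$. From \eqref{D:eq} and \eqref{E:eq}, an induction on $m\geq N$ gives
\begin{equation}\label{H:eq}
\vx\cdot z_1\cdots z_m=\vx\cdot t^N+\sum_{k=N}^mH(z_1\cdots z_k)\,(\vx\cdot z_{k+1}\cdots z_m)
\end{equation}
for all $z_1,\dots,z_m\in P$. Define
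\[
R=\sum_{j<N}(M_P)^j+\ind{P^{\geq N}}T\qquad\text{and}\qquad M=H^*R.
\]
The entries of $M$ have supports in $P^*$, and $M=R+HM$. It follows by induction on $m$ that $\vx\cdot w=M(w)\,\vx$ for $w\in P^m$: for $m<N$ we have $M(w)=(M_P)^m(w)$, and for $m\geq N$ we use~\eqref{H:eq}. It remains to show that the entries of $H^*$ are star-free.

\emph{The cycles of $H$.} Draw an edge $i\to j$ when $H_{ij}\neq0$. We claim that every vertex on a cycle is growing. If $H_{ij}(w)\geq1$, then the last term of~\eqref{H:eq} shows that $x_i\cdot w\sqsupseteq x_i\cdot t^N+x_j$. Let $w_1,\dots,w_l\in P^{\geq N}$ be such words along a cycle from $i$ whose first edge is $i\to j$, and put $w=w_1\cdots w_l$. Then $x_j\cdot w_2\cdots w_l\sqsupseteq x_i$, and \eqref{E:eq} gives $x_i\cdot t^Nw_2\cdots w_l\sqsupseteq x_i\cdot t^N$. Therefore
\begin{equation}\label{cycle:eq}
x_i\cdot w\sqsupseteq x_i\cdot t^N+x_i.
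\end{equation}
Now $\theta(w)=\theta(t^N)$, so $w$ and $t^N$ belong to the same languages in~\eqref{theta:eq}. From $x_i\cdot w\sqsupseteq x_i$ we get $x_i\cdot t^N\sqsupseteq x_i$. Substituting this into~\eqref{cycle:eq} gives $x_i\cdot w\sqsupseteq2x_i$, and hence $x_i\cdot t^N\sqsupseteq2x_i$. This proves the claim.

\emph{State elimination.} Put $H^{(0)}=H$ and
\[
H^{(k)}_{ij}=H^{(k-1)}_{ij}+H^{(k-1)}_{ik}\bigl(H^{(k-1)}_{kk}\bigr)^*H^{(k-1)}_{kj}.
\]
As usual, $H^{(k)}_{ij}$ is the sum of the labels of the nonempty paths from $i$ to $j$ whose inner vertices are at most $k$. Thus $H^*=I+H^{(r)}$. If $H^{(k-1)}_{kk}=0$, its star is idle. Otherwise $k$ lies on a cycle, so it is growing, and \eqref{E:eq} yields
\[
P^{\geq N+1}\subseteq\supp H_{kk}\subseteq\supp H^{(k-1)}_{kk}\subseteq P^{\geq N}.
\]
A product of two words of $P^{\geq N}$ lies in $P^{\geq N+1}$, so this star is idle too. Hence the entries of $H^*$ are star-free, and $P^*$ is good. So is the unambiguous product $P^+=PP^*$.
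\end{proof}

\begin{lemma}\label{mod-expr:lem}
Every member of $\Lambda$ is a star-free series.
\end{lemma}
\begin{proof}
Since $\preceq$ is a wqo, there is a finite set $B$ of words such that every word $z$ has some $t\in B$ with $t\preceq z$ and $\theta(t)=\theta(z)$. By Lemma~\ref{upward:lem}, some aperiodic morphism $\eta$ refines $\theta$ and recognizes $\{z\mid t\preceq z\}$ for each $t\in B$. If $\eta$ is constant on $P$, a word $t\in B$ that is suitable for one $z\in P$ is suitable for all of them. By Lemma~\ref{iteration:lem}, good languages are therefore closed under all the operations of Lemma~\ref{forest:lem}.

So $\Sigma^*$ is good, with some matrix $M$. For $f=\sum_ic_ix_i$, we have $f(w)=(f\cdot w)(\varepsilon)=\sum_{i,j}c_i\,x_j(\varepsilon)\,M_{ij}(w)$. Thus $f$ is a finite sum of star-free series.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:thm} and~\ref{spectral:thm}]
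The implication $1\Rightarrow2$ is Corollary~\ref{expr-aut:cor}, and $2\Rightarrow3$ is trivial. Lemma~\ref{aut-mod:lem} gives $3\Rightarrow4$, and Lemma~\ref{mod-expr:lem} gives $4\Rightarrow1$. These two lemmas also prove Theorem~\ref{spectral:thm}. Idleness of a star, aperiodicity of an automaton and equality of rational series are all decidable. A representation of the required kind can therefore be found by enumeration.
\end{proof}

\section{Series of Polynomial Growth}\label{poly:sec}

Under polynomial growth the idle stars disappear. The bound on the degree in the next lemma is a form of first-order dimension minimization, for which see Nguy\~{\^e}n and Parys~\cite{NP}, and Rabinovich~\cite{Rab} for monadic second-order logic. We include the short argument.

\begin{lemma}\label{degree:lem}
A star-free series with $f(w)=O(|w|^k)$ belongs to $\NSF_k$.
\end{lemma}
\begin{proof}
If a sum or a nonzero product of $\N$-valued series has polynomial growth, then so do its two arguments. If $g^*$ is idle and $w\in\supp g$, then all positive powers of $w$ lie in $\supp g$, so $g^*(w^n)\geq2^{n-1}$. By induction on expressions, $f$ is therefore a sum of products $\ind{L_0}\cdots\ind{L_m}$ with star-free $L_i$.

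We show by induction on $m$ that such a product lies in $\NSF_k$ if it has growth $O(|w|^k)$. For $m\leq k$, pad it with factors $\ind{\{\varepsilon\}}$. Let $m>k$. After splitting into a sum, we may assume that $L_i=\eta^{-1}(s_i)$ for one aperiodic morphism $\eta$, and that each $L_i$ contains a word $u_i$.

Suppose that for every $1\leq i\leq m$ there is a nonempty word $v_i$ with $s_{i-1}\eta(v_i)=s_{i-1}$ and $\eta(v_i)s_i=s_i$. Then $u_0v_1^nu_1\cdots v_m^nu_m$ has at least $(n+1)^m$ factorizations in $L_0\cdots L_m$, which contradicts the growth bound. So there is an $i$ with no such word. The product $L_{i-1}L_i$ is then unambiguous, since the factor between two different cuts would be such a word. Replacing $\ind{L_{i-1}}\ind{L_i}$ by $\ind{L_{i-1}L_i}$ decreases $m$.
\end{proof}

\begin{theorem}\label{poly:thm}
Let $f\in\NPoly_k$. The following are equivalent:
\begin{enumerate}
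\item $f\in\NSF_k$;
\item $f\in\ZSF$;
\item for all words $u,v,w$, the sequence $f(uv^nw)$ is eventually a polynomial in $n$;
\item all eigenvalues of $f$ lie in $\{0,1\}$;
\item $f$ is computed by an aperiodic $\N$-automaton.
\end{enumerate}
In particular, $\NPoly\cap\ZSF=\NSF$.
\end{theorem}
\begin{proof}
The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ is proved in~\cite[Theorem~V.13]{CDTL}. Assume~3, and let $\Phi$ be the action of a word $v$ on $V_f$. This space is spanned by finitely many residuals $f\cdot u$, and its members are determined by their values at finitely many words $w$. For large $n$, the $n$th finite differences of the corresponding sequences vanish at $n$. This says that $\Phi^n(\Phi-I)^n=0$, which proves~4. Theorems~\ref{spectral:thm} and~\ref{main:thm} give $4\Rightarrow5$. Theorem~\ref{main:thm} and Lemma~\ref{degree:lem} give $5\Rightarrow1$.
\end{proof}

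\begin{theorem}\label{pspace:thm}
Problem~\ref{poly:pb} is decidable, and a representation in $\NSF$ can be computed when one exists. The problem is \textsc{PSpace}-complete when $f$ is given by an $\N$-automaton with weights in binary.
\end{theorem}
\begin{proof}
A function of $\NPoly$ can be converted effectively into an $\N$-automaton, and a representation in $\NSF$ can be found by enumeration. For the lower bound, $\ind{L}\in\NSF$ if and only if $L$ is star-free. This is \textsc{PSpace}-hard to test on a deterministic automaton~\cite{CH}.

For the upper bound, let $(\alpha,\mu,\beta)$ be trim with $r$ states. Minimization computes in polynomial time rational matrices $A$ and $B$ such that $\nu(w)=A\mu(w)B$ is the morphism of a minimal automaton. By Theorem~\ref{poly:thm}, $f\notin\NSF$ if and only if $\nu(w)^2-\nu(w)$ is not nilpotent for some word $w$.

The strongly connected components make $\mu$ block triangular. Let $\Delta(w)$ be the block diagonal part of $\mu(w)$. Then $\Delta$ is a morphism. Its entries lie in $\{0,1\}$, since a larger entry would give $\mu(v)_{qq}\geq2$ for some $v$ and $q$, and hence exponential growth.

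In the algebra spanned by $\mu(\Sigma^*)$, the matrices with zero diagonal blocks form a nilpotent ideal. Its image under $X\mapsto AXB$ is a nilpotent ideal of the algebra spanned by $\nu(\Sigma^*)$. Whether $\nu(w)^2-\nu(w)$ is nilpotent thus depends only on $\Delta(w)$. So if there is a witness $w$, there is one of length at most $2^{r^2}$.

A run changes component fewer than $r$ times. Hence the entries of $\mu(w)$ have polynomially many bits when $|w|\leq2^{r^2}$. We guess $w$ letter by letter, storing only $\mu(w)$ and $|w|$, and then test nilpotency. Savitch's theorem concludes the proof.
\end{proof}

Lopez writes $u\sfle v$ when $f\cdot v-f\cdot u\in\NSF_{k-1}$. He calls this relation \emph{aperiodic} when every sequence $(uv^n)_n$ is eventually non-decreasing. The following is the main conjecture of~\cite[Section~5.3]{Lop}. It is stated there for integer-valued $f$; the constant $-1$ shows that non-negativity must be assumed.

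\begin{corollary}\label{wqo:cor}
Let $f\colon\Sigma^*\to\N$ and $k\in\N$. Then $f\in\NSF_k$ if and only if $\sfle$ is an aperiodic wqo.
\end{corollary}
\begin{proof}
The direct implication is proved in~\cite[Section~5.3]{Lop}. For the converse, we first repeat the construction of~\cite[Section~5.2]{Lop}. Let $Q$ be the set of words with no two prefixes $u,v$ such that $|u|<|v|$ and $u\sfle v$. It is closed under prefixes, and finite by K\"onig's lemma. For $q\in Q$ and $a\in\Sigma$, there is a prefix $q'\in Q$ of $qa$, possibly $qa$ itself, such that $h_{q,a}=f\cdot qa-f\cdot q'$ lies in $\NSF_{k-1}$. The transitions $(q,a)\mapsto q'$ define a deterministic automaton with initial state $\varepsilon$. If $L_q$ is the set of words leading to $q$, telescoping gives
\[
f=\sum_qf(q)\ind{L_q}+\sum_{q,a}\ind{L_qa}\,h_{q,a}\in\NPoly_k.
\]

Given $u,v,w$, choose $N$ such that $h=f\cdot uv^{N+1}-f\cdot uv^N$ lies in $\NSF_{k-1}$. Then $f(uv^{N+n+1}w)-f(uv^{N+n}w)=h(v^nw)$ is eventually a polynomial in $n$. So $f$ satisfies item~3 of Theorem~\ref{poly:thm}.
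\end{proof}

\section{Beyond Polynomial Growth}\label{undec:sec}

\begin{theorem}\label{undec:thm}
Given an $\N$-automaton computing a series $f$, each of the following properties is undecidable:
\begin{enumerate}
\item $f$ is star-free;
\item $f$ is definable in $\wFO$ over $\N$;
\item $f$ is computed by a polynomially ambiguous $\N$-automaton.
\end{enumerate}
\end{theorem}

No decidable set contains all Turing machines that accept the empty input and none of those that halt and reject it. Our reductions can therefore ignore machines that run forever. They must, however, produce an $\N$-automaton for every machine.

\subsection{From machines to pairs of series}

Call a series \emph{triangular} if it is computed by an $\N$-automaton with upper triangular matrices. Such an automaton is aperiodic and polynomially ambiguous. Triangular series are closed under sums and products.

The next proof encodes Post's correspondence problem by radix expansions, as is done for isolated cut-points of probabilistic automata~\cite{BC}. Turning a halting run into a finite certificate of positivity is in the spirit of Monniaux's work on polyhedral invariants~\cite{Mon}.

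\begin{lemma}\label{machine:lem}
From a deterministic Turing machine, one can compute triangular automata for two series $p,q\colon A^*\to\N$ such that $q\geq1$ everywhere and:
\begin{enumerate}
\item if the machine accepts, then $p(w)<q(w)$ for some $w$;
\item if the machine rejects, then $p-q$ is triangular and at least $1$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
The textbook reduction to the modified correspondence problem~\cite[Section~8.5]{HU} gives a word $s$ and non-erasing morphisms $\sigma,\tau\colon A^*\to\Gamma^*$. The word $s$ is the initial configuration followed by a separator. A pair $(\tau(a),\sigma(a))$ copies a tape symbol or a separator, or applies a transition, or, in the accepting state only, erases the tape and closes the match. If the machine accepts, then $s\sigma(w)=\tau(w)$ for some $w$.

Suppose that it rejects. As long as one of $s\sigma(w)$ and $\tau(w)$ is a prefix of the other, both spell an initial part of the unique computation, and $s\sigma(w)$ contains one more separator. No word $\tau(a)$ contains the rejecting state. Hence $s\sigma(w)\neq\tau(w)$ for all $w$, and only finitely many $w$ make one of these words a prefix of the other. In particular, the first position at which they differ is bounded independently of $w$, where a missing letter counts as a difference.

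Identify $\Gamma$ with $\{1,\dots,c-2\}$ and put $\val(y_1\cdots y_n)=\sum_iy_ic^{-i}$. If two words first differ at position $j$, their values differ by at least $c^{-j}/(c-1)$. Let $K=c^{\ell}$, where $\ell$ bounds the lengths of $s$ and of all $\sigma(a)$ and $\tau(a)$. Define the natural numbers
\begin{align*}
X_1(w)&=K^{|w|+1}c^{-|s\sigma(w)|},& Z_1(w)&=K^{|w|+1}\val(s\sigma(w)),\\
X_2(w)&=K^{|w|+1}c^{-|\tau(w)|},& Z_2(w)&=K^{|w|+1}\val(\tau(w)).
\end{align*}
They satisfy $X_i(wa)=m_{i,a}X_i(w)$ and $Z_i(wa)=KZ_i(w)+n_{i,a}X_i(w)$, for natural numbers $m_{i,a}<K$ and $n_{i,a}$. In the rest of this proof, products of these functions are pointwise. Put
\[
p=2Z_1^2+2Z_2^2,\qquad q=4Z_1Z_2+1,\qquad h=p-q=2(Z_1-Z_2)^2-1.
\]
The row vector $y=(1,X_1^2,X_1X_2,X_2^2,X_1Z_1,X_1Z_2,X_2Z_1,X_2Z_2)$ satisfies $y(wa)=y(w)T_a$, where $T_a$ is an upper triangular matrix over $\N$ with diagonal entries below $K^2$. Moreover, $(Z_iZ_j)(wa)-K^2(Z_iZ_j)(w)$ is an $\N$-linear combination of the entries of $y(w)$. Hence $p$ and $q$ are triangular, and
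\[
h(wa)=K^2h(w)+y(w)\delta_a
\]
for some integer column vectors $\delta_a$. If the machine accepts, then $h(w)=-1$ for some $w$.

If the machine rejects, then $h\geq1$, and $h(w)\geq\epsilon K^{2|w|}$ for a fixed $\epsilon>0$. Choose a column vector $\gamma\in\N^8$ such that $\delta'_a=\delta_a+K^2\gamma-T_a\gamma\geq0$ for all $a$. This can be done from the last coordinate to the first, because $T_a$ is triangular with diagonal entries below $K^2$. Then $h'(w)=h(w)-y(w)\gamma$ satisfies
\[
\bigl(y(wa),h'(wa)\bigr)=\bigl(y(w),h'(w)\bigr)\begin{pmatrix}T_a&\delta'_a\\0&K^2\end{pmatrix}.
\]
These matrices are non-negative and upper triangular, and $h=y\gamma+h'$. Since $y(w)\gamma=o(K^{2|w|})$, there is $n_0\geq1$ such that $h'(w)\geq0$ for all $w$ of length $n_0$.

We build an automaton for $h$ that first stores its input in a tree of states, one for each word $u$ shorter than $n_0$, with final weight $h(u)$. On completing a word $w$ of length $n_0$, it enters the nine states above with weights $(y(w),h'(w))$. This automaton is triangular.
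\end{proof}

\subsection{Aperiodic automata}

\begin{proof}[Proof of Theorem~\ref{undec:thm}, item 1]
Take $p$ and $q$ from Lemma~\ref{machine:lem}. Add a letter $\#$, extend $p$ and $q$ by zero, and consider the $\N$-rational series $F=(2p\#)^*+2(2q\#\,2q\#)^*$. For $w_1,\dots,w_m\in A^*$,
\[
F(w_1\#\cdots w_m\#)=\prod_i2p(w_i)+\bigl(1+(-1)^m\bigr)\prod_i2q(w_i).
\]
If the machine accepts, take $w$ with $p(w)<q(w)$. The sequence $F((w\#)^m)$ decreases from every large even $m$ to the next index. By Lemma~\ref{monotone:lem}, no aperiodic automaton computes $F$.

If the machine rejects, then $h=p-q$ and $g=p+q$ are triangular with support $A^*$. The matrices $\left(\begin{smallmatrix}h(w)&g(w)\\g(w)&h(w)\end{smallmatrix}\right)$ have eigenvalues $2p(w)$ and $-2q(w)$, with common eigenvectors $(1,1)$ and $(1,-1)$. The top left entry of their product over $w_1,\dots,w_m$ is therefore $\frac12\bigl(\prod_i2p(w_i)+(-1)^m\prod_i2q(w_i)\bigr)$. Expanding this entry as a sum over paths, we find
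\[
F=2\bigl(h\#+g\#(h\#)^*g\#\bigr)^*+(2q\#)^*.
\]
All three stars have support $(A^*\#)^*$. By Lemma~\ref{closure:lem}, an aperiodic $\N$-automaton computes $F$, and $F$ is star-free by Theorem~\ref{main:thm}.
\end{proof}

\subsection{Weighted first-order logic}

The second reduction rests on a series for which the analogue of $\NPoly\cap\ZSF=\NSF$ in $\wFO$ fails. Take two new letters $\la$ and $\lb$, and define
\[
X=\la^*\lb,\qquad Y=\la^*\la(2\la)^*\lb,\qquad U=(X+Y)^*,\qquad e_j=(UX)^jU.
\]
Since $X(\la^n\lb)=1$ and $Y(\la^n\lb)=2^n-1$, we have $U=\ind{\{\varepsilon\}}+(2\la+\lb)^*\lb$. So every $e_j$ is triangular, and
\begin{equation}\label{ej:eq}
e_j\bigl((\la^n\lb)^m\bigr)=\binom mj2^{n(m-j)}.
\end{equation}
A monomial in $X$ and $Y$ with $N$ occurrences of $X$ has coefficient $\binom Nj$ in $e_j$. As $1-N+\binom N2=\binom{N-1}2$ for $N\geq1$, we obtain
\begin{equation}\label{bonferroni:eq}
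e_0-e_1+e_2=Y^*+Y^*Xe_2.
\end{equation}
This series is thus $\N$-rational, and it is a difference of two series definable in $\wFO$ over $\N$. The next lemma shows that it is not itself definable.

\begin{lemma}\label{gadget:lem}
For integers $0<R\leq Q$, no polynomially ambiguous $\N$-automaton computes $Q(e_0+e_2)-Re_1$.
\end{lemma}
\begin{proof}
Suppose that $(\alpha,\mu,\beta)$ is such an automaton, trim and with $r$ states. Put $\omega=r!$. No state carries two distinct cycles with the same label, since the ambiguity would then be exponential. This has two consequences. First, two states of the same component are joined by at most one path with a given label. Second, for every word $v$, the nontrivial components of the graph of $\mu(v)$ are simple cycles. So the only simple cycles in the graph of $\mu(v^\omega)$ are loops.

Let $n$ range over the multiples of $\omega$, and put $T_n=2^{-n\omega}\mu((\la^n\lb)^\omega)$. By~\eqref{ej:eq},
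\[
s_n(m):=\alpha T_n^m\beta=Q+Q\binom{\omega m}2 4^{-n}-R\,\omega m\,2^{-n}.
\]
As $n\to\infty$, we have $s_n(m)\to Q$ for every fixed $m$. In contrast, for $m_n=\lfloor R2^n/(Q\omega)\rfloor$ we have $s_n(m_n)\to Q-R^2/(2Q)$. We show that such a late decrease is impossible.

Consider an entry of $\mu(\la^\omega)^j$ between two states of the same component of the automaton. If it is nonzero for some $j\geq r$, the unique corresponding walk uses a loop of $\mu(\la^\omega)$. Repeating that loop gives the unique walk for every larger $j$. The entry is therefore eventually of the form $c\lambda^j$ with $c,\lambda\geq0$. Hence each diagonal entry of $T_{\omega j}$ is eventually a finite sum of terms of this form. Such a sum is either eventually at least $1$, or has a limit below $1$. So there is $\kappa\in(0,1)$ such that, for all large $n$, every diagonal entry of $T_n$ is at least $1$ or at most $\kappa$. Call a state \emph{heavy} in the first case.

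Write $s_n(m)=h_n(m)+l_n(m)$, where $h_n(m)$ is the weight of the walks of length $m$ in $T_n$ that visit a heavy state. Inserting a loop at the first heavy state is injective and does not decrease weights. So $h_n(m)$ is non-decreasing in $m$. Every other walk arises from a loop-free walk of length less than $r$ by inserting loops of weight at most $\kappa$. Hence, for $m\geq r$,
\[
l_n(m)\leq(m+1)^r\kappa^{m-r}\sum_{j<r}s_n(j).
\]
The last sum is bounded in $n$. We can thus fix $m_*$ such that $l_n(m_*)\leq R^2/(4Q)$ for all large $n$. For large $n$ we also have $m_n\geq m_*$, so
\[
s_n(m_n)\geq h_n(m_*)\geq s_n(m_*)-R^2/(4Q).
\]
Letting $n\to\infty$ gives $Q-R^2/(2Q)\geq Q-R^2/(4Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec:thm}, items 2 and 3]
With $p$ and $q$ from Lemma~\ref{machine:lem}, put
\[
G=q\#(e_0-e_1+e_2)+p\#e_1=q\#(e_0+e_2)+(p-q)\#e_1.
\]
By~\eqref{bonferroni:eq}, the first expression yields an $\N$-automaton for $G$, whatever the machine does. If the machine rejects, the second expression shows that $G$ is triangular. It is then computed by an aperiodic and polynomially ambiguous automaton.

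If the machine accepts, take $w$ with $p(w)<q(w)$. The residual $G\cdot w\#$ is the series of Lemma~\ref{gadget:lem}, with $Q=q(w)$ and $R=q(w)-p(w)$. Replacing the initial vector $\alpha$ by $\alpha\mu(w\#)$ preserves polynomial ambiguity. So no polynomially ambiguous $\N$-automaton computes $G$.

This proves item~3. It also proves item~2, because $\wFO$ defines exactly the series of aperiodic and polynomially ambiguous automata~\cite[Theorem~1]{DG19}.
\end{proof}

\section{Outlook}

Star-freeness is a recursively enumerable property of $\N$-automata. By Theorem~\ref{undec:thm}, its complement is not. So no decidable test on the individual sequences $f(uv^nw)$ can characterize the star-free series in general, in the way that item~3 of Theorem~\ref{poly:thm} does under polynomial growth.

Both of our reductions produce exponentially ambiguous automata. We do not know whether star-freeness or definability in $\wFO$ is decidable for polynomially ambiguous inputs, which may still have exponential growth. Our construction does not answer the second question, since idle stars create exponential ambiguity. We propose the following refinement of Theorem~\ref{spectral:thm}.

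\begin{conjecture}
A series that is computed by a polynomially ambiguous $\N$-automaton and has no periodic eigenvalue is definable in $\wFO$ over $\N$.
\end{conjecture}

\appendix

\section{Proofs of Section~\ref{main:sec}}\label{app:sec}

\begin{proof}[Proof of Lemma~\ref{forest:lem}]
Call a language \emph{$\eta$-constructible} if it can be obtained as in the statement. We may assume that $S=\eta(\Sigma^+)$. We use the induction of Wilke~\cite{Wil}, on the pair $(|S|,|\Sigma|)$ in lexicographic order.

Suppose first that $\eta$ is constant on $\Sigma$. Since $\Sigma$ is a pure code, $\Sigma^+$ is constructible. By aperiodicity, $\eta$ is constant on $\Sigma^N\Sigma^+$ for some $N$. Each $\eta^{-1}(s)$ is then a disjoint union of some of the constructible languages $\Sigma,\dots,\Sigma^N$ and $\Sigma^N\Sigma^+$.

Otherwise $|S|\geq2$ and $|\Sigma|\geq2$. Some letter $a$ satisfies $\eta(a)S\neq S$ or $S\eta(a)\neq S$. Indeed, if not, multiplication by any letter on either side would permute $S$, and would be the identity by aperiodicity. This would give $s=st=t$ for all $s,t\in S$. The statement is invariant under reversal of words, so we may assume that $\eta(a)S\neq S$.

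Put $B=\Sigma\setminus\{a\}$ and $X=a^+B^+$. Then $X$ is a code. It is pure because $X^+$ consists of the words that begin with $a$ and end in $B$. By induction on the alphabet, all languages $a^+\cap\eta^{-1}(s)$ and $B^+\cap\eta^{-1}(s)$ are $\eta$-constructible. Hence so are the languages $X\cap\eta^{-1}(s)$.

View $T=\eta(X)$ as an alphabet, and let $\eta'\colon T^+\to S$ be evaluation. Its image lies in $\eta(a)S$, which is smaller than $S$. By induction, each $\eta'^{-1}(s)$ is $\eta'$-constructible. Let $\pi\colon X^+\to T^+$ be the morphism sending $x\in X$ to the letter $\eta(x)$, so that $\eta=\eta'\circ\pi$ on $X^+$.

The preimage under $\pi$ of a letter is $\eta$-constructible, as we just saw. Since $\pi$ sends the elements of the code $X$ to letters, $\pi^{-1}$ commutes with union, product and iteration. For the same reason it preserves disjointness, unambiguity and the property of being a code. If $\eta'$ is constant on $P$, then $\eta$ is constant on $\pi^{-1}(P)$. Finally, let $P$ be pure and let $u^n\in\pi^{-1}(P^+)$. Then $u\in X^+$ because $X$ is pure, and $\pi(u)^n\in P^+$. So $\pi(u)\in P^+$, which shows that $\pi^{-1}(P)$ is pure. Therefore $X^+\cap\eta^{-1}(s)=\pi^{-1}(\eta'^{-1}(s))$ is $\eta$-constructible.

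Every word has a unique factorization in $B^*X^*a^*$. We sort words according to which of the three factors are empty, and to the images under $\eta$ of the others. This writes $\eta^{-1}(s)$ as a finite disjoint union of unambiguous products of $\eta$-constructible languages.
\end{proof}

\end{document}
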